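\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\m}{\mathcal}

\begin{document}

\title{Nonexistence of Large Perfect $S_h$-Sets and an Explicit Gap in the Distinct Subset Sums Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
A set of $n$ elements of a finite abelian group is a perfect $S_h$-set if every element of the group is a sum of exactly $h$ of them in a unique way. Such sets trivially exist for $h=1$ and $h=n-1$. We prove that for all large $n$ they exist for no $h$ in between, in any abelian group. For the middle value of $h$, which was recently excluded by Chakraborty, we give a short argument based on a tournament on the summands. It also shows that, for large $n$, the largest of $n$ positive integers with distinct subset sums exceeds $(1+10^{-14})\sqrt{2/\pi}\,2^n/\sqrt n$. The previous explicit gain over $\sqrt{2/\pi}$ was $2^{-2^{3074}}$.
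\end{abstract}

\section{Introduction}
Let $y_1,\ldots,y_n$ be elements of a finite abelian group $G$, and for $A\subseteq[n]\triangleq\{1,\ldots,n\}$ write $y(A)\triangleq\sum_{i\in A}y_i$. These elements form an \emph{$S_h$-set} if the sums $y(A)$ with $|A|=h$ are distinct, in which case
\begin{align}\label{eq:count}
|G|\geq\binom nh .
\end{align}
We call $h$ the \emph{rank}, and say that the set is \emph{perfect} if~\eqref{eq:count} is an equality. The list of all elements of $G$ is perfect for $h=1$ and for $h=n-1$, and $\{0,1,2,4\}\subset\Z_6$ is perfect for $h=2$.

The existence of perfect sets of other ranks is an open problem, see Bajnok, Berson and Just~\cite[Question 12]{BBJ}. For cyclic groups, Graham and Sloane~\cite{GS} excluded $h=2$ when $n\geq5$, and Goswami and Mistri~\cite{GM} proved that $|G|\geq(h-o(1))\binom nh$ for every fixed $h\geq3$. Bounds for $h=2$ in general abelian groups appear in~\cite{HO}. At the other extreme, Chakraborty~\cite{Ch} recently excluded the middle rank $h=\lfloor n/2\rfloor$ for large $n$. These results do not cover the remaining ranks that grow with $n$.

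The middle rank is closely tied to Erd\H{o}s's problem~\cite{Er} of determining how small the largest element $N$ of a set of $n$ positive integers can be, if all $2^n$ subset sums are distinct. Erd\H{o}s and Moser showed that $N=\Omega(2^n/\sqrt n)$, while a construction of Alexeev achieves $N=O(2^n/n^{1/3})$, see~\cite[Section 1.2]{Ch}. The central limit theorem gives
\begin{align}\label{eq:gauss}
N\geq\left(\sqrt{2/\pi}-o(1)\right)\frac{2^n}{\sqrt n},
\end{align}
a bound due to Elkies and Gleason and to Dubroff, Fox and Xu~\cite{DFX}. Chakraborty~\cite{Ch} proved that the constant in~\eqref{eq:gauss} is not optimal, and increased it by $2^{-2^{3074}}$.

We settle the first problem for all but finitely many pairs $(n,h)$, and improve the lower bound in the second. Write $G[2]\triangleq\{g\in G:2g=0\}$.

\begin{theorem}\label{thm:perfect}
There is an $n_0$ such that for $n\geq n_0$ and $2\leq h\leq n-2$, no finite abelian group contains a perfect $S_h$-set of size $n$.
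\end{theorem}

\begin{theorem}\label{thm:gap}
Let $n$ be large enough, and let $G$ be a finite abelian group with $|G[2]|\leq n$. If $g_i=(a_i,y_i)\in\Z\times G$, $i\in[n]$, have distinct subset sums and $1\leq a_i\leq N$, then
\begin{align*}
N|G|>(1+10^{-14})\sqrt{2/\pi}\;\frac{2^n}{\sqrt n}.
\end{align*}
\end{theorem}

Erd\H{o}s's problem corresponds to $|G|=1$, and the middle rank to $N=1$. The qualitative form of Theorem~\ref{thm:gap}, with no restriction on $G$, is due to~\cite{Ch}. What is new there is the size of the gap and the proof. We have not computed $n_0$, and the order of magnitude in Erd\H{o}s's problem is still unknown.

\section{Proof of Theorem~\ref{thm:perfect}}

Throughout this section $y_1,\ldots,y_n$ is a perfect $S_h$-set and $n$ is large. By passing to complements, we may assume that $2\leq h\leq n/2$.

\subsection{Motivation}
We rely on two simple facts. First,
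\begin{align}\label{eq:sep}
|A|=|B|,\ \ 1\leq|A\setminus B|\leq h\ \Longrightarrow\ y(A)\neq y(B).
\end{align}
Indeed, since $2h\leq n$, the sets $A\setminus B$ and $B\setminus A$ can be completed to $h$-sets by adding the same indices to both. In particular, the sums of any given rank $r\leq h$ are distinct. Second, by Legendre's formula no prime power dividing $\binom nh$ exceeds $n$, and so
\begin{align}\label{eq:tors}
|G[2]|\leq n .
\end{align}

To see how these interact, take $h=2$. There are twice as many differences $y_l-y_k$ as there are group elements, so many of them coincide. By~\eqref{eq:sep}, almost all coincidences have the form $y_l-y_k=y_k-y_l$. This forces $G[2]$ to be much larger than~\eqref{eq:tors} allows.

For larger $h$ the same count only shows that the sums of rank $h-2$ are almost invariant under a typical $2y_l-2y_k$, and it becomes useless when $h$ is comparable to $n$. The next two subsections deal with these two difficulties.

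\subsection{Small Ranks}
Here we assume that $h\leq n^{3/5}$. For $g\in G$, let $\beta(g)$ be the fraction of $(h-2)$-sets $U$ for which $y(U)+g$ is \emph{not} a sum of rank $h-2$. Our first lemma counts differences, in the spirit of~\cite{HO,GM}.

\begin{lemma}\label{lem:avg}
The average of $\beta(2y_l-2y_k)$ over ordered pairs $k\neq l$ is at most $5h/n$.
\end{lemma}
\begin{proof}
There are $h|G|$ pairs $(A,k)$ with $|A|=h-1$ and $k\notin A$. By convexity, at least $h(h-1)|G|$ ordered choices of two distinct such pairs $(A,k),(B,l)$ satisfy $y(A)-y_k=y(B)-y_l$, that is,
\begin{align*}
y(A)+y_l=y(B)+y_k .
\end{align*}
By~\eqref{eq:sep} we have $k\neq l$. Moreover $l\in A$ or $k\in B$, as otherwise $A\cup\{l\}=B\cup\{k\}$, and the left side does not contain $k$.

If $l\in A$ and $k\notin B$, then $(A,l)$ determines the $h$-set $B\cup\{k\}$. There are thus at most $h(h-1)\binom n{h-1}$ solutions of this kind, and as many of the opposite kind. In the remaining solutions $l\in A$ and $k\in B$, and
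\begin{align*}
y(A\setminus\{l\})+2y_l-2y_k=y(B\setminus\{k\}).
\end{align*}
Each of these is determined by $(k,l,A\setminus\{l\})$, and their number is at least
\begin{multline*}
h(h-1)\binom nh\left(1-\frac{2h}{n-h+1}\right)\\
\geq n(n-1)\binom n{h-2}\left(1-\frac{5h}n\right).
\end{multline*}
Here we used $h(h-1)\binom nh=n(n-1)\binom{n-2}{h-2}$ and $\binom{n-2}{h-2}\geq(1-\frac{2h}n)\binom n{h-2}$.
\end{proof}

\begin{lemma}\label{lem:inv}
If $g\neq0$, then $\beta(g)>10h/n$.
\end{lemma}
\begin{proof}
Assume that $\beta=\beta(g)\leq10h/n$. Let $\m U$ be the family of $(h-2)$-sets $U$ for which $y(U)+g=y(U')$ for some $(h-2)$-set $U'$. The map $U\mapsto U'$ is well defined and injective, and $r(U)\triangleq|U\setminus U'|\geq1$.

Consider the triples $(U,l,j)$ with $U\in\m U$, $l\in U\setminus U'$ and $j\notin U\cup U'$, and associate with each the set $V=(U\setminus\{l\})\cup\{j\}$. Any $V$ arises from at most $hn$ triples. If $V\in\m U$, then
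\begin{align*}
y(V')+y_l=y(U'\cup\{j\}).
\end{align*}
Since $l\notin U'\cup\{j\}$, \eqref{eq:sep} forces $l\in V'$. Given $V$ and $l$, the set $U'\cup\{j\}$ is determined, so such a $V$ arises from at most $h^2$ triples. Therefore
\begin{align*}
\sum_{U\in\m U}r(U)\leq\frac{h^2+\beta hn}{n-2h}\binom n{h-2}\leq\frac{12h^2}n\binom n{h-2}.
\end{align*}

Put $R=48h^2/n$, and note that $2R\leq h$. Call $U\in\m U$ \emph{short} if $r(U)\leq R$. By Markov's inequality, more than half of all $(h-2)$-sets are short. Fix a short $U_0$. If $U$ is short and $U\cup U'$ is disjoint from $U_0\triangle U_0'$, then
\begin{align*}
(U'\setminus U)\cup(U_0\setminus U_0')\quad\text{and}\quad(U\setminus U')\cup(U_0'\setminus U_0)
\end{align*}
are disjoint nonempty sets with the same sum and the same size, at most $2R$. This contradicts~\eqref{eq:sep}. Hence for every short $U$, either $U$ or $U'$ meets a fixed set of size at most $2R$. The fraction of short sets is then at most $4Rh/n=192h^3/n^2=o(1)$, a contradiction.
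\end{proof}

\subsection{Larger Ranks}
For larger $h$ we look instead at sums of rank above $h$.

\begin{lemma}\label{lem:large}
We cannot have $n^{3/5}\leq h<\lfloor n/2\rfloor$.
\end{lemma}
\begin{proof}
Suppose first that $h\leq0.35n$, and put $j=\lceil3\ln n\rceil$ and $w=h+j$. By~\eqref{eq:sep}, two $w$-sets with equal sums share at most $j-1$ indices. If $M$ such sets have the same sum, then Cauchy--Schwarz, as in the Johnson bound~\cite{Jo}, gives $Mw^2/n\leq w+M(j-1)$. Since $w^2/n\geq j$, we get $M\leq w$, and so $\binom nw\leq w\binom nh$. However, $w\leq0.4n$ implies that $\binom nw\geq(3/2)^j\binom nh>n\binom nh$.

Now suppose that $h>0.35n$. Distinct $(h+1)$-sets with equal sums are disjoint, so each sum is attained at most twice. The number of pairs $\{A,B\}$ of $(h+1)$-sets with equal sums is at least $\binom n{h+1}-\binom nh\geq\frac1n\binom n{h+1}$. On the other hand $2y(A)=y(A\cup B)$, so by~\eqref{eq:tors} at most $n$ such pairs have a given union. Thus $\binom n{h+1}\leq n^2\binom n{2h+2}$. This is false for large $n$, because the binary entropy function satisfies $H(0.35)>0.93$ and $H(0.7)<0.89$.
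\end{proof}

\subsection{Combining the Ranges}
If $h\leq n^{3/5}$, then by Lemmas~\ref{lem:avg} and~\ref{lem:inv} we have $2y_l=2y_k$ for at least half of the pairs $k\neq l$. Some coset of $G[2]$ therefore contains at least $n/2$ of the $y_i$. Their sums of rank two are distinct and lie in a single coset of $G[2]$, which contradicts~\eqref{eq:tors}.

By Lemma~\ref{lem:large}, only $h=\lfloor n/2\rfloor$ is left. In that case~\eqref{eq:sep} shows that the elements $(1,y_i)\in\Z\times G$ have distinct subset sums. Since $|G|=\binom nh=(1+o(1))\sqrt{2/\pi}\,2^n/\sqrt n$, this contradicts Theorem~\ref{thm:gap}, which applies by~\eqref{eq:tors}.

\section{Proof of Theorem~\ref{thm:gap}}

Put $\varepsilon=10^{-14}$, and assume that the theorem fails along a sequence $n\to\infty$. All $o(1)$ terms refer to this sequence, and are uniform in the indices $i,j\in[n]$.

\subsection{Setup and Motivation}
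Let $S\subset\Gamma\triangleq\Z\times G$ be the set of subset sums, and let $f$ be its indicator. For $s\in S$, let $f_i(s)=1$ if $g_i$ occurs in the representation of $s$, and $f_i(s)=-1$ otherwise. Set $f_i=0$ outside $S$. Define
\begin{align*}
\sigma^2\triangleq\frac14\sum_ia_i^2,\qquad w_i\triangleq\frac{a_i^2}{4\sigma^2},\qquad\theta_n\triangleq\frac{2^n}{\sqrt{2\pi}\,\sigma|G|},
\end{align*}
so that $\sum_iw_i=1$. The \emph{level} of $s=(a,y)\in\Gamma$ is $t(s)\triangleq(a-\frac12\sum_ia_i)/\sigma$. On $S$ we have $t=\sum_i\sqrt{w_i}f_i$. Integrals and $L^2$ norms on $\Gamma$ are taken with respect to the counting measure divided by $\sigma|G|$.

By Chebyshev's inequality, $\frac342^n\leq(4\sigma+1)|G|$. Together with our assumption this gives $\sigma=\Omega(N\sqrt n)$, so $\max_iw_i=O(1/n)$, and the level of a random subset sum is asymptotically standard normal. As $f\leq1$, it follows that $\theta_n\leq1+o(1)$. Our assumption also gives $(1+\varepsilon)\theta_n\geq N\sqrt n/(2\sigma)\geq1$. After passing to a subsequence, we therefore have
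\begin{align}\label{eq:theta}
\theta_n\to\theta\in[1-\varepsilon,1],\qquad\max_iw_i\leq1.001/n ,
\end{align}
and the density of $S$ at level $t$ converges weakly to $p(t)\triangleq\theta e^{-t^2/2}$.

Thus $S$ covers almost all of $\Gamma$ near level zero. We estimate in two ways how much the representations of $s$ and $s+v$ differ, where $v$ is a multiple of a single $g_i$. The curvature of $p$ forces them to differ in many signs. In the other direction, $S$ almost tiles the plane spanned by $g_i$ and $g_j$ by $2\times2$ squares, and a tiling by squares consists of either rows or columns. We can therefore expect that $f_j$ rarely changes along $g_i$, or that $f_i$ rarely changes along $g_j$. This limits the number of signs that can change.

The group $\Z\times G$, the signed functions $f_i$, and the idea of comparing them at points that differ by multiples of $g_i$, using the zeros of the cosine factors of $\wh f$, are taken from~\cite{Ch}.

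We localize near level zero with the window
\begin{align}\label{eq:psi}
\psi(t)\triangleq\int_{-Y}^Y\frac{\cos(\pi\omega/2Y)}{\sqrt{2\pi Y}}\,e^{\mathrm i\omega t}\,d\omega,\qquad Y=200 .
\end{align}
It is real and even, has bounded derivatives, and is $O(t^{-2})$. By Plancherel's theorem on $\mathbb R$,
\begin{gather}
\int\psi^2\,dt=1,\qquad\int t^2\psi^2\,dt=\left(\frac\pi{400}\right)^2,\nonumber\\
\|\psi'\|_2=Y\sqrt{\tfrac13-\tfrac2{\pi^2}}<72.4,\qquad\|\psi''\|_2\leq Y^2.\label{eq:psinorm}
\end{gather}
We also write $\psi$ for the function $\psi(t(s))$ on $\Gamma$.

\subsection{Every Translation Changes Many Signs}
For $s,s'\in S$, let $\rho(s,s')$ be the sum of the $w_j$ over all $j$ with $f_j(s)\neq f_j(s')$. Put
\begin{align*}
\lambda(s,s')\triangleq\frac{\rho(s,s')}{1-\rho(s,s')}
\end{align*}
if $s,s'\in S$ and $\rho(s,s')\leq\frac79$, and $\lambda(s,s')\triangleq0$ otherwise.

\begin{lemma}\label{lem:lower}
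Let $v\in\Gamma$ and $c\in\mathbb R$ depend on $n$. Suppose that $|c|\leq10^{-4}$, and that translation by $v$ changes the level by $D+o(1)$, where $0<|D|\leq10^{-4}$. Then
\begin{align*}
\int\psi(t(s)+c)^2\,\lambda(s,s+v)\,ds\geq0.999-\frac{8\varepsilon}{D^2}-o(1).
\end{align*}
\end{lemma}
\begin{proof}
Classify the pairs $(s,s+v)\in S^2$ by the difference $z\in\{0,\pm1\}^n$ of the indicator vectors of their representations. We have $\sum_jz_jg_j=v$, and each solution $z$ with support $Q$ accounts for $2^{n-|Q|}$ pairs, all with $\rho=\sum_{j\in Q}w_j$. In particular, $\sum_z2^{-|Q|}\leq1$.

Given $Q$, the element $2\sum_{j:z_j=1}g_j$ is determined. Since subset sums are distinct, at most $|G[2]|\leq n$ solutions have support $Q$. By~\eqref{eq:theta}, $\rho>\frac79$ implies $|Q|\geq0.777n$. As $H(0.777)<0.766$, the number of pairs with $\rho>\frac79$ is at most
\begin{align*}
n\sum_{r\geq0.777n}\binom nr2^{n-r}=o(2^n),
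\end{align*}
and we may discard them.

For each remaining $z$, the mean of the two levels is $\sum_{j\notin Q}\pm\sqrt{w_j}$ with independent uniform signs. By the Berry--Esseen theorem, it is asymptotically normal with variance $1-\rho$, uniformly in $z$. Let $\mu_n$ be the measure on $[0,\frac79]$ to which each such $z$ contributes the mass $\theta_n2^{-|Q|}(1-\rho)^{-1/2}$ at $\rho$. It suffices to prove the lemma along subsequences on which $c$ converges and $\mu_n\to\mu$ weakly. The limiting density of pairs with mean level $m$ is then
\begin{align*}
P(m)=\int e^{-m^2/(2(1-\rho))}\,d\mu(\rho).
\end{align*}

The product $f(s)f(s+v)$ lies between $f(s)+f(s+v)-1$ and $f(s+v)$. Since $P$ and $p$ are continuous, we obtain
\begin{align*}
2p(D/2)-1\leq P(0)\leq1,\qquad P(D/2)\leq p(D).
\end{align*}
Write $\ell=\int\frac\rho{1-\rho}\,d\mu$. Using $1-e^{-x}\leq x$, we get
\begin{align*}
\frac{D^2}8(1+\ell)&\geq P(0)-P(D/2)\\
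&\geq\theta\left(2e^{-D^2/8}-e^{-D^2/2}\right)-1\\
&\geq\frac{D^2}4-\frac{D^4}8-\varepsilon\left(1+\frac{D^2}4\right).
\end{align*}
Hence $\ell\geq0.9999-8\varepsilon/D^2$. Finally, the integral in the lemma tends to
\begin{align*}
\iint\psi(m+c-D/2)^2\,\frac{\rho}{1-\rho}\,e^{-m^2/(2(1-\rho))}\,dm\,d\mu(\rho).
\end{align*}
The exponential is at least $1-\frac94m^2$, so by~\eqref{eq:psinorm} this is at least $0.9997\ell$.
\end{proof}

\subsection{A Tournament Bound}
Fix
\begin{align*}
J=40,\qquad\delta=10^{-6},\qquad\Delta=J\delta .
\end{align*}
Let $k_i$ be an even integer nearest to $\delta/(2\sqrt{w_i})$, and put $v_i=k_ig_i$. Translation by $v_i$ changes the level by $2k_i\sqrt{w_i}=\delta+o(1)$. Let $b_1,\ldots,b_n$ be independent and uniform on $\{0,\ldots,J-1\}$, and attach to each $s\in\Gamma$ the segments
\begin{align*}
L_i\triangleq\{s+(u-b_i)v_i:0\leq u<J\},\qquad i\in[n].
\end{align*}
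Let $\Lambda_i$ be the average of $\lambda$ over the $J^2$ ordered pairs of points of $L_i$, and let $V_{ij}\in[0,1]$ be the variance of $f_j$ on $L_i$.

\begin{lemma}\label{lem:tour}
Uniformly in $s$ and $b_1,\ldots,b_n$,
\begin{align*}
\sum_iw_i\Lambda_i\leq0.9055+\frac{113}4\sum_{i\neq j}w_iw_jV_{ij}V_{ji}+o(1).
\end{align*}
\end{lemma}
\begin{proof}
Form a tournament on $[n]$ in which $i\to j$ implies $V_{ij}\geq V_{ji}$, and let $d_i=\sum_{j:i\to j}w_j$. For a pair of points of $L_i\cap S$ with $\rho\leq\frac79$, write $\rho=\rho^++\rho^-$, where $\rho^+$ is the contribution of the indices $j$ with $i\to j$. Then
\begin{align*}
\frac\rho{1-\rho}&=\frac{\rho^+}{1-\rho^+}+\frac{\rho^-}{(1-\rho)(1-\rho^+)}\\
&\leq\frac{\rho^+}{1-\min\{d_i,\frac79\}}+\frac{81}4\rho^- .
\end{align*}
If $f_j$ equals $\pm1$ on fractions $p_\pm$ of $L_i$, then it takes opposite signs on a fraction $2p_+p_-\leq V_{ij}/2$ of the ordered pairs.

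Let $\varphi(d)=d/(1-d)$ on $[0,\frac59]$, and continue $\varphi$ to $[\frac59,1]$ as the straight line through $(\frac79,\frac72)$. This function is convex and increasing, it majorizes $d/(1-\min\{d,\frac79\})$, and $\int_0^1\varphi=1+\ln\frac94<1.811$. Averaging over the pairs gives
\begin{align}\label{eq:line}
2\Lambda_i\leq\varphi(d_i)-\sum_{j:i\to j}w_j(1-V_{ij})+\frac{81}4\sum_{j:j\to i}w_jV_{ij}+o(1),
\end{align}
where the $o(1)$ accounts for $j=i$.

If $I\subseteq[n]$ has total weight $x$, then $\sum_{i\in I}w_id_i\leq x(1-x)+x^2/2$. Hence, for $0\leq c\leq1$,
\begin{align*}
\sum_iw_i(d_i-c)_+\leq\max_x\left(x-\frac{x^2}2-cx\right)=\int_0^1(x-c)_+\,dx .
\end{align*}
As $\varphi$ is a nonnegative mixture of the functions $(x-c)_+$, we conclude that $\sum_iw_i\varphi(d_i)\leq\int_0^1\varphi$.

Now multiply~\eqref{eq:line} by $w_i$ and sum over $i$. An arc $i\to j$ contributes $w_iw_j(V_{ij}-1+\frac{81}4V_{ji})$ to the last two sums. It remains to note that
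\begin{align*}
V-1+\tfrac{81}4V'\leq113\,VV'\qquad\text{for }0\leq V'\leq V\leq1 .
\end{align*}
Both sides are linear in $V'$. The inequality is clear for $V'=0$, and holds for $V'=V$ because $(85/4)^2<4\cdot113$.
\end{proof}

\subsection{Deriving the Contradiction}
The next lemma makes the alternative between rows and columns precise. We prove it in Section~\ref{sec:columns}. Expectations are over $b_1,\ldots,b_n$.

\begin{lemma}\label{lem:columns}
For $n$ large enough,
\begin{align*}
\sum_{i\neq j}w_iw_j\int\psi^2\,\E[V_{ij}V_{ji}]\,ds\leq0.0415^2 .
\end{align*}
\end{lemma}

Let $Z=\sum_iw_i\int\psi^2\,\E\Lambda_i\,ds$. By Lemmas~\ref{lem:tour} and~\ref{lem:columns},
\begin{align*}
Z\leq0.9055+\tfrac{113}4\cdot0.0415^2+o(1)<0.955 .
\end{align*}
On the other hand, fix $i$, $b_i$ and two positions $u\neq u'$ in $L_i$. After a translation of $s$, Lemma~\ref{lem:lower} applies with $v=(u'-u)v_i$ and $D=(u'-u)\delta$. Averaging, we find that
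\begin{align*}
Z\geq0.999\left(1-\frac1J\right)-\frac2J\cdot\frac{\pi^2}6\cdot\frac{8\varepsilon}{\delta^2}-o(1)>0.967 .
\end{align*}
This contradiction proves Theorem~\ref{thm:gap}.

\section{Proof of Lemma~\ref{lem:columns}}\label{sec:columns}

Normalize the Fourier transform on $\Gamma$ to be an isometry. For a character $\chi$, write $\chi(g_i)=e^{2\mathrm i\xi_i}$. Let $W=10^4$, and define
\begin{align*}
U(\chi)\triangleq\sum_i\min\{w_i\tan^2\xi_i,\ W^{-2}\}.
\end{align*}
We first show that $U$ is small on most of the spectrum of $\psi f$. Below, $T_iF(s)\triangleq F(s-g_i)$.

\begin{proposition}\label{prop:spec}
For $n$ large enough and $m\in\{1,2\}$, we have $\|U^{m/2}\,\wh{\psi f}\|\leq0.0067$.
\end{proposition}
\begin{proof}
Let $\nu$ be the probability measure with density proportional to $|\wh f|^2$. As subset sums are distinct, for every $I\subseteq[n]$ the function
\begin{align*}
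\prod_{i\in I}(T_i-1)\prod_{i\notin I}(T_i+1)\,1_{\{0\}}
\end{align*}
has absolute value $f$. Its transform has absolute value $|\wh f|\prod_{i\in I}|\tan\xi_i|$ almost everywhere, so $\E_\nu\prod_{i\in I}\tan^2\xi_i=1$. Take $\tau=W^2/10$. Since $\ln(1+x)\geq0.95x$ on $[0,0.1]$,
\begin{align*}
\E_\nu e^{0.95\tau U}\leq\E_\nu\prod_i(1+\tau w_i\tan^2\xi_i)=\prod_i(1+\tau w_i)\leq e^\tau .
\end{align*}
For $U>1.1$ we have $0.95U-1\geq0.04U$, and hence
\begin{align}\label{eq:tail}
\E_\nu\left[(U+1)^2\,1_{\{U>1.1\}}\right]\leq e^{-10^5}.
\end{align}

Next we examine how $U$ behaves under modulation. Put $B_i=|\cos\xi_i|/\sqrt{w_i}$ and $U^*=\sum_i\max\{B_i,W\}^{-2}$. Since $B_i^{-2}=w_i\tan^2\xi_i+w_i$ and $W^2\max_iw_i=o(1)$,
\begin{align*}
U^*\leq U+1\leq(1+o(1))U^* .
\end{align*}
Multiplying $\chi$ by the character $(a,y)\mapsto e^{\mathrm i\omega a/\sigma}$ adds $\omega\sqrt{w_i}$ to $\xi_i$, and so changes each $B_i$ by at most $|\omega|$. For $|\omega|\leq Y$, it therefore multiplies $U+1$ by at most $(1+Y/W)^2+o(1)<1.045$.

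Write $f=f'+f''$, where $\wh{f''}=\wh f\,1_{\{U>1.1\}}$. By~\eqref{eq:psi}, multiplication by $\psi$ is a superposition of such modulations, of total weight less than $8$. The trivial character has $U=0$. It follows that the spectrum of $\psi(1-f')$ lies in $\{U\leq1.2\}$. It also follows, using~\eqref{eq:tail} and $\|f\|^2<3$, that $\|(U+1)\wh{\psi f''}\|<10^{-9}$. Splitting according to whether $U\leq1.2$, we obtain
\begin{align*}
\|U^{m/2}\,\wh{\psi(1-f)}\|\leq1.2\,\|\psi(1-f)\|+10^{-9}.
\end{align*}
Moreover,
\begin{align*}
\|\psi(1-f)\|^2\to\int\psi^2(1-p)\,dt\leq\varepsilon+\frac12\left(\frac\pi{400}\right)^2<0.00556^2.
\end{align*}
Finally, $U=o(1)$ on the spectrum of $\psi$ itself, and the claim follows.
\end{proof}

For $i\neq j$, consider the $J\times J$ grid
\begin{align*}
s+(u-b_i)v_i+(u'-b_j)v_j,\qquad0\leq u,u'<J,
\end{align*}
in which $L_i$ and $L_j$ are the two lines through $s$. Let $\|\cdot\|_\square$ be the root mean square over the grid, and let $E_i$ and $E_j$ denote averaging over $u$ and over $u'$, respectively. Set
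\begin{gather*}
e_1\triangleq\|(1-E_i)f_i\|_\square,\qquad e_2\triangleq\|(1-E_j)f_j\|_\square,\\
e_3\triangleq\|(1-E_i)(1-E_j)(f_if_j)\|_\square .
\end{gather*}
For a quantity $F$ depending on $(i,j,s,b_i,b_j)$, write
\begin{align*}
\|F\|_*^2\triangleq\sum_{i\neq j}w_iw_j\int\psi^2\,\E F^2\,ds .
\end{align*}

Let $s'$ be a uniformly random point of the grid. The difference $t(s')-t(s)$ has mean square at most $\Delta^2/3+o(1)$. With $\gamma\triangleq\Delta\|\psi'\|_2/\sqrt3<0.00168$, we thus have
\begin{align}\label{eq:move}
\int\E\,(\psi(s')-\psi(s))^2\,ds\leq\gamma^2+o(1).
\end{align}

\begin{proposition}\label{prop:e}
For $n$ large enough, each of $\|e_1\|_*$, $\|e_2\|_*$ and $\|e_3\|_*$ is at most $0.012$.
\end{proposition}
\begin{proof}
Let $D_i$ be the Fourier multiplier
\begin{align*}
D_i(\chi)=\Big(1-\Big|\frac1J\sum_{u=0}^{J-1}\chi(v_i)^u\Big|^2\Big)^{1/2}.
\end{align*}
For $F\in L^2(\Gamma)$, Plancherel's theorem gives
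\begin{align}\label{eq:planch}
\int\|(1-E_i)(1-E_j)F\|_\square^2\,ds=\|D_iD_jF\|^2,
\end{align}
and likewise with a single factor.

Define the multiplier $M_i$ by $M_i(T_i+1)=D_i(T_i-1)$, so that $|M_i|=D_i|\tan\xi_i|$. Write $\xi_i\equiv\frac\pi2+\zeta\pmod\pi$ with $|\zeta|\leq\frac\pi2$. As $k_i$ is even, $\chi(v_i)=e^{2\mathrm ik_i\zeta}$, whence $D_i^2\leq J^2k_i^2\zeta^2/3$. Since $|\tan\xi_i|\leq1/|\zeta|$,
\begin{align}\label{eq:M}
\sqrt{w_i}\,|M_i|\leq\frac{\Delta+o(1)}{\sqrt{12}}<\frac1W,\qquad|M_i(T_i+1)|\leq2 .
\end{align}
In particular $\sum_iw_i|M_i|^2\leq U$, and by Proposition~\ref{prop:spec} both
\begin{align}\label{eq:Mf}
\sum_iw_i\|M_i(\psi f)\|^2\quad\text{and}\quad\sum_{i\neq j}w_iw_j\|M_iM_j(\psi f)\|^2
\end{align}
are at most $0.0067^2$.

Let $q$ be the indicator of the subset sums that use neither $g_i$ nor $g_j$. Then $f=(T_i+1)(T_j+1)q$ and $f_if_j=(T_i-1)(T_j-1)q$. Put $\psi_i(s)=\psi(s+g_i)-\psi(s)$, and let $\psi_{ij}$ be the corresponding second difference. We have
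\begin{multline}\label{eq:expand}
\psi f=(T_i+1)(T_j+1)(\psi q)+T_i(T_j+1)(\psi_iq)\\
+T_j(T_i+1)(\psi_jq)+T_iT_j(\psi_{ij}q).
\end{multline}
The limiting density of $q$ is $p/4\leq\frac14$, so
\begin{align*}
\|\psi_iq\|&\leq\sqrt{w_i}\,(\|\psi'\|_2+o(1)),\\
\|\psi_{ij}q\|&\leq2\sqrt{w_iw_j}\,(\|\psi''\|_2+o(1)).
\end{align*}
Apply $M_iM_j$ to~\eqref{eq:expand}. The first term on the right becomes $D_iD_j(T_i-1)(T_j-1)(\psi q)$, which differs from $D_iD_j(\psi f_if_j)$ by $o(1)$ in norm. Bounding the other three terms by~\eqref{eq:M}, we get
\begin{align*}
\|D_iD_j(\psi f_if_j)\|\leq\|M_iM_j(\psi f)\|+2\gamma+\frac{\Delta^2Y^2}6+o(1).
\end{align*}
Since $|f_if_j|\leq1$, we also have
\begin{align*}
|\psi(s)|\,e_3\leq\|(1-E_i)(1-E_j)(\psi f_if_j)\|_\square+\|\psi-\psi(s)\|_\square .
\end{align*}
Combining these with~\eqref{eq:move}, \eqref{eq:planch} and~\eqref{eq:Mf} yields
\begin{align*}
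\|e_3\|_*\leq0.0067+3\gamma+\frac{\Delta^2Y^2}6+o(1)<0.012 .
\end{align*}

For $e_1$, let $q$ be the indicator of the subset sums that avoid $g_i$, so that $\psi f=(T_i+1)(\psi q)+T_i(\psi_iq)$ and $\|\psi_iq\|\leq2\sqrt{w_i}(\|\psi'\|_2+o(1))$. Applying $M_i$ gives
\begin{align*}
\|D_i(\psi f_i)\|\leq\|M_i(\psi f)\|+\gamma+o(1),
\end{align*}
and as before $\|e_1\|_*\leq0.0067+2\gamma+o(1)$. The bound for $e_2$ follows by symmetry.
\end{proof}

We can now finish the proof of the lemma. Fix a grid, and put
\begin{align*}
A&=\|(1-E_j)f_i\|_\square^2,&A_0&=\|(1-E_j)E_if_i\|_\square^2,\\
B&=\|(1-E_i)f_j\|_\square^2,&B_0&=\|(1-E_i)E_jf_j\|_\square^2 .
\end{align*}
All four numbers lie in $[0,1]$, and by orthogonality $A\leq A_0+e_1^2$ and $B\leq B_0+e_2^2$. The function $(E_if_i)(E_jf_j)$ is within $e_1+e_2$ of $f_if_j$ in the norm $\|\cdot\|_\square$. It is the product of a function of $u'$ and a function of $u$, so its image under $(1-E_i)(1-E_j)$ has norm $\sqrt{A_0B_0}$. Hence $\sqrt{A_0B_0}\leq e_1+e_2+e_3$, and
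\begin{align*}
AB\leq(e_1+e_2+e_3)^2+e_1^2+e_2^2 .
\end{align*}
By Proposition~\ref{prop:e}, $\|\sqrt{AB}\|_*\leq0.012\sqrt{11}$.

By translation invariance, integrating over $s$ and averaging over $(b_i,b_j)$ is the same as integrating over the corner of the grid and placing $s$ uniformly in the grid. For a fixed grid, $V_{ij}$ depends only on $b_j$ and has mean $B$, while $V_{ji}$ depends only on $b_i$ and has mean $A$. Since $s$ and $s'$ are independent uniform points of the grid,
\begin{align*}
\int\E\left[\psi(s')^2\,V_{ij}V_{ji}\right]ds=\int\psi(s)^2\,\E[AB]\,ds .
\end{align*}
Replacing $\psi(s')$ by $\psi(s)$ on the left by means of~\eqref{eq:move}, we conclude that
\begin{align*}
\big\|\sqrt{V_{ij}V_{ji}}\big\|_*\leq0.012\sqrt{11}+\gamma+o(1)<0.0415 ,
\end{align*}
as required.

\section{Discussion}
A group of order $\binom nh$ has few elements of order two, and this fact was used at both ends of the range of $h$. For small ranks, it is incompatible with the many coincidences among differences. At and near the middle rank, it limits the number of pairs of almost complementary sets whose sums have a prescribed difference. This gave the cutoff $\frac79$ in the definition of $\lambda$, without which the integral of $\varphi$ in Lemma~\ref{lem:tour} would diverge.

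Our arguments are asymptotic, and do not decide whether $(n,h)=(4,2)$ is the only exception with $2\leq h\leq n-2$. The constant $10^{-14}$ has not been optimized. However, Lemma~\ref{lem:lower} rests on inclusion--exclusion, and is informative only when the subset sums cover most of $\Gamma$ near level zero. Improving~\eqref{eq:gauss} by a factor that grows with $n$, if this is possible, would require a replacement for that step.

\end{document}
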